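\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\vp}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Rigidity of helicoidal solutions]{Rigidity of the solutions of the fractional Allen-Cahn equation which vanish on a helicoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cinti, D\'avila and del Pino found a critical pitch $\la_*$ for the existence of screw-invariant solutions of the fractional Allen-Cahn equation in $\R^3$ vanishing on a helicoid. We prove that, for $\la\le\la_*$, no nontrivial bounded solution vanishes on the helicoid, whether symmetric or not. The same threshold is sharp for the Choe-Hoppe helicoids in all odd dimensions. For $\la>\la_*$ we prove that the symmetric solution in $\R^3$ is unique up to sign. It is also unique among all bounded solutions with the same zero set if $\la$ is close to $\la_*$, if $\la$ is large, or, for every $\la>\la_*$, if the power of the Laplacian is close to one.
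\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with bounded entire solutions of
\begin{equation}\label{AC}
(-\Delta)^\al u+F'(u)=0\quad\mbox{in }\R^n,\qquad 0<\al<1 .
\end{equation}
Throughout, $F$ is a double-well potential in the following sense:
\begin{itemize}
\item $F$ is even and locally of class $C^{2,\gamma}$, for some $\gamma>\max\{0,1-2\al\}$;
\item $F(t)>F(1)$ for $t\ne\pm1$, and $F''(0)<0$.
\end{itemize}
Some statements require one of three increasingly strong conditions:
\begin{itemize}
\item[(A)] $F'(t)\ge F''(0)t$ for $t\geq0$;
\item[(B)] $F''(t)\ge F''(0)$ for $t\in\R$;
\item[(C)] $F\in C^\infty$, $F'''>0$ in $(0,\infty)$, and $F''''(0)>0$.
\end{itemize}
The Allen-Cahn potential $\frac14(1-t^2)^2$ satisfies all three.

Solutions of the classical Allen-Cahn equation whose zero set is the helicoid
$$H_\la=\Big\{\Big(te^{i\theta},\frac\la\pi\theta\Big):t,\theta\in\R\Big\}\subset\C\times\R=\R^3$$
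were constructed by del Pino, Musso and Pacard \cite{DPMP}. The fractional case is due to Cinti, D\'avila and del Pino \cite{CDP}; the sign in \eqref{AC} is the one corresponding to the energy minimized there. They assume (A), and obtain a solution with zero set $H_\la$, invariant under screw motion, when
$$\la>\la_*:=\pi\,(-F''(0))^{-\frac1{2\al}}.$$
For $\la\le\la_*$ they give a nonexistence theorem for screw-invariant solutions. Its proof uses that the Caffarelli-Silvestre extension vanishes on $H_\la\times\R^+$, as happens when the solution is also odd across $H_\la$.

Our aim is to remove the symmetry assumptions. This is a genuinely nonlocal problem. For $\al=1$, a solution solves a Dirichlet problem in each nodal domain, and the maximum principle can be used there to show that the nodal set determines the solution; see \cite{LL} for a recent result of this kind. For $\al<1$, adjacent nodal domains interact with the wrong sign for the maximum principle, and for $\al\le1/2$ a hypersurface even has zero capacity. The usual remedy is to work with odd functions, as in the uniqueness theorem for saddle-shaped solutions of \cite{FS}.

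We treat helicoids in every odd dimension $n=2m+1$. Write $x=(z,s)\in\C^m\times\R$ and $\ka=\pi/\la$. Let $P(z)=z$ if $m=1$ and $P(z)=z_1^2+\dots+z_m^2$ if $m\ge2$, and let $d$ be the degree of $P$. Set
$$\psi(z,s)=\operatorname{Im}\big(e^{i\ka s}\,\overline{P(z)}\big),\qquad H_\la=\{\psi=0\},\qquad E_\pm=\{\pm\psi>0\}.$$
For $m=1$ this is the helicoid above. For $m\geq2$ it is the minimal hypersurface of Choe and Hoppe \cite{CH}, swept out by a screw motion of the Simons cone. We call a function $v$ \emph{symmetric} if
\begin{equation}\label{sym}
v(e^{i\beta/d}z,s+\beta/\ka)=v(z,s)\quad\mbox{for all }\beta\in\R,\qquad v(\bar z,-s)=-v(z,s),
\end{equation}
and, when $m\ge2$, also $v(Oz,s)=v(z,s)$ for all real orthogonal matrices $O$. For instance, $\psi$ is symmetric.

The first result extends the existence theorem of \cite{CDP}, which is the case $n=3$.

\begin{theorem}\label{exist}
Let $n\ge3$ be odd and $\la>\la_*$. Then \eqref{AC} has a bounded symmetric solution $U_\la$ which is positive in $E_+$ and whose zero set is $H_\la$.
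\end{theorem}

The second one shows that $\la_*$ is the threshold among all bounded solutions.

\begin{theorem}\label{nonexist}
Let $n\ge3$ be odd and $0<\al<1$.
\begin{itemize}
\item[(i)] If {\rm (B)} holds and $\la\le\la_*$, then every bounded solution of \eqref{AC} which vanishes on $H_\la$ is identically zero.
\item[(ii)] If only {\rm (A)} holds and $\la<\la_*$, then $H_\la$ is not the zero set of any bounded solution of \eqref{AC}.
\end{itemize}
\end{theorem}

In (i) there is no assumption of symmetry, periodicity or sign, and the solution may have other zeros. The third result concerns uniqueness above the threshold.

\begin{theorem}\label{unique}
Let $n=3$ and assume {\rm (C)}.
\begin{itemize}
\item[(i)] For all $\al\in(0,1)$ and $\la>\la_*$, the only bounded symmetric solutions with zero set $H_\la$ are $\pm U_\la$.
\item[(ii)] For each $\al_1\in(0,1)$ there is $\delta=\delta(F,\al_1)>0$ with the following property. Let $\al_1\le\al<1$ and $\la>\la_*$, and suppose that
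$$\la<(1+\delta)\la_*,\qquad\mbox{or}\qquad\la>\la_*/\delta,\qquad\mbox{or}\qquad\al>1-\delta .$$
Then $\pm U_\la$ are the only bounded solutions with zero set $H_\la$.
\end{itemize}
\end{theorem}

Thus, for $\al$ close to $1$, the classification in $\R^3$ is complete: $H_\la$ is the zero set of no bounded solution if $\la\le\la_*$, and of exactly two if $\la>\la_*$. We expect this to hold for all $\al$, but we do not prove it. For general $\al$, our results leave open the existence of nonsymmetric solutions for $\la$ in a compact subinterval of $(\la_*,\infty)$.

The main tool is the factorization
$$-\Delta-k^2=\Phi(-\Delta)\big((-\Delta)^\al-k^{2\al}\big),$$
in which $\Phi$ is a Bernstein function. This function was used by Kwa\'snicki \cite{K} in the spectral theory of the half-line. In the linear case, the equivalence of the fractional and classical Helmholtz equations is known \cite{FW,GMW,CLY}. We apply $\Phi(-\Delta)$ to the nonlinear equation. The result is a second order equation, which does feel the condition $u=0$ on $H_\la$, and whose nonlocal term has a good sign under (B). Theorem \ref{unique}(ii) is proved by compactness. Near $\la_*$, the second order equation leads to a Ginzburg-Landau equation for the amplitude of the solution.

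The plan of the paper is the following:
\begin{itemize}
\item Section 2 collects the linear tools, including the factorization.
\item Section 3 characterizes the one-dimensional solution by its sign.
\item Section 4 proves Theorem \ref{exist}.
\item Section 5 proves Theorem \ref{nonexist}.
\item Section 6 proves Theorem \ref{unique}.
\end{itemize}

\section{Preliminaries}

We write $A=(-\Delta)^\al$, $f=-F'$, $r=|z|$ and $\jb x=(1+|x|^2)^{1/2}$. After a dilation we may assume
$$f'(0)=1,\qquad\mbox{so that }\la_*=\pi\mbox{ and }\la>\la_*\iff\ka<1 .$$
Bounded solutions belong to $C^{2,\beta}(\R^n)$ for some $\beta>0$, with finite norm \cite[Lemma 4.4]{CS1}. Since $\al=1$ occurs as a limit, we allow it in Sections 2 and 3 and in Proposition \ref{energy}.

Let $T_\tau=e^{\tau\Delta}$ be the heat semigroup and $p_\tau$ its kernel. For $M>0$ we have the subordination formulas
\begin{equation}\label{sub}
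A=c_\al\int_0^\infty(I-T_\tau)\frac{d\tau}{\tau^{1+\al}}\quad(\al<1),\qquad
G:=(M+A)^{-1}=\int_0^\infty T_\tau\,\mathfrak m(d\tau),
\end{equation}
where $c_\al>0$ and $\mathfrak m$ is the positive measure with Laplace transform $(M+t^\al)^{-1}$. So $G$ is the convolution with a positive function of integral $1/M$, and \eqref{AC} reads
\begin{equation}\label{fix}
u=G\,N(u),\qquad N(t):=f(t)+Mt .
\end{equation}
We always take $M$ so large that $N'>0$ on an interval containing $[-1,1]$ and $\pm\|u\|_\infty$.

For an open set $\Omega$, let $T^\Omega_\tau$ be the Dirichlet heat semigroup, and define $G^\Omega$ from it as in \eqref{sub}. Suppose that $\xi\ge0$ is bounded and continuous, solves $-\Delta\xi=\mu\xi$ in an open set $D\subset\Omega$, with $\mu>0$, and vanishes outside $D$. Then $T^\Omega_\tau\xi\ge T^D_\tau\xi=e^{-\mu\tau}\xi$, and therefore
\begin{equation}\label{subsol}
G^\Omega\xi\ge(M+\mu^\al)^{-1}\xi .
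\end{equation}

The sets $E_\pm$ are connected. Indeed, $\{P\ne0\}$ is connected, and $\arg P$ changes by $2\pi$ along a small loop around a simple zero of $P$. By \eqref{fix}, a solution which has a zero and does not change sign is trivial. Hence \emph{a solution with zero set $H_\la$ has the sign of $\psi$ or that of $-\psi$}. We put $S=\operatorname{sgn}\psi$.

\begin{lemma}\label{dirichlet}
Let $v$ be a bounded symmetric Borel function. Then $v=0$ on $H_\la$. Moreover $T_\tau v$ and $Gv$ are symmetric, and in $E_+$ they coincide with $T^{E_+}_\tau v$ and $G^{E_+}v$.
\end{lemma}

\begin{proof}
A screw motion takes any point of $H_\la$ to a point $(z,0)$ with $P(z)$ real. If $m=1$, then $\bar z=z$. If $m\ge2$, then $\operatorname{Re}z\perp\operatorname{Im}z$, so $\bar z=Oz$ for an orthogonal $O$. In both cases $v(z,0)=-v(z,0)$. Since $T_\tau$ commutes with isometries, $T_\tau v$ is symmetric. It is thus a bounded solution of the heat equation vanishing on $\partial E_+$ for all $\tau$, and so it equals $T_\tau^{E_+}v$ in $E_+$.
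\end{proof}

We come to the factorization.

\begin{lemma}\label{Phi}
Let $k>0$ and $\Phi(t)=(t-k^2)/(t^\al-k^{2\al})$. There is a measure $\nu\ge0$ on $(0,\infty)$ such that
$$\Phi(t)=k^{2-2\al}+\int(1-e^{-t\tau})\,\nu(d\tau),$$
\begin{equation}\label{nu}
\int\min\{1,\tau\}\,\nu(d\tau)\le C,\qquad\nu([L,\infty))\le CL^{-\al}\quad\mbox{for }L\ge1 .
\end{equation}
The constant is uniform for $(\al,k)$ in compact subsets of $(0,1]\times(0,\infty)$. The operator $\Phi=k^{2-2\al}+\int(I-T_\tau)\,\nu(d\tau)$ satisfies
\begin{equation}\label{factor}
\int\zeta\,(-\Delta-k^2)v=\int\Phi\zeta\;(A-k^{2\al})v\qquad\mbox{for }v\in C^2_b(\R^n),\ \zeta\in W^{2,1}(\R^n).
\end{equation}
\end{lemma}

\begin{proof}
If $\al=1$ take $\nu=0$. If $\al<1$, the formula $t^\al=\frac{\sin\pi\al}\pi\int_0^\infty\frac t{t+\rho}\rho^{\al-1}d\rho$ gives
$$\frac1{\Phi(t)}=\frac{\sin\pi\al}\pi\int_0^\infty\frac{\rho^\al\,d\rho}{(\rho+k^2)(\rho+t)} ,$$
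so $1/\Phi$ is a Stieltjes function. The reciprocal of a nonzero Stieltjes function is a (complete) Bernstein function \cite[Theorem 7.3]{SSV}. This gives the representation of $\Phi$, which has no linear term because $\Phi(t)=o(t)$ at infinity. For $0<t\le1$,
$$(1-e^{-1})\int\min\{1,t\tau\}\,\nu(d\tau)\le\Phi(t)-\Phi(0)=\frac{k^{2-2\al}t^\al-t}{k^{2\al}-t^\al}\le Ct^\al,$$
and \eqref{nu} follows. In particular $\Phi$, like $A$, is bounded from $W^{2,1}$ to $L^1$ and from $C^2_b$ to $L^\infty$, and both operators are symmetric by Fubini's theorem. For $\zeta\in C_c^\infty$ we have $\Phi\zeta\in W^{2,1}$, and $(A-k^{2\al})\Phi\zeta=(-\Delta-k^2)\zeta$ by Fourier transform. This proves \eqref{factor} for such $\zeta$, and the general case follows by density.
\end{proof}

We shall localize with the following weights.

\begin{lemma}\label{weight}
Let $\omega(x)=\jb x^{-a}\jb{x/L}^{-b}$, where $a,b\ge0$, $a+b=n+\al$ and $L\ge1$. Let $\omega_R=\omega(\cdot/R)$. As $R\to\infty$, uniformly in $x$ and $L$,
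$$|\Phi\omega_R-k^{2-2\al}\omega_R|\le o(1)\,\omega_R,\qquad|G(\zeta\omega_R)-\omega_RG\zeta|\le o(1)\,\|\zeta\|_\infty\,\omega_R .$$
\end{lemma}

\begin{proof}
If $\jb y\ge\jb x/2$, then $\omega(y)\le C\omega(x)$. Otherwise $\omega(y)\le\omega(x)(\jb x/\jb y)^{n+\al}$ and $|x-y|\ge\jb x/2$, so that $p_\tau(x-y)\le C\tau^{\al/2}\jb x^{-n-\al}$. Hence $T_\tau\omega\le C(1+\tau^{\al/2})\omega$. For $\tau\le1$ we also use $|\nabla\omega|+|\Delta\omega|\le C\omega$. We obtain, for all $\tau>0$,
$$|\omega-T_\tau\omega|\le C\min\{\tau,\tau^{\al/2}\}\,\omega,\qquad\int p_\tau(x-y)|\omega(x)-\omega(y)|\,dy\le C\tau^{\al/2}\omega(x).$$
The same bounds hold for $\omega_R$, with $\tau/R^2$ in place of $\tau$ on the right. We integrate them against $\nu$ and $\mathfrak m$ respectively, and use dominated convergence. This is allowed by \eqref{nu} and by the bound $\mathfrak m([\tau,\infty))\le C\tau^{-\al}$, which follows in the same way from $M^{-1}-(M+t^\al)^{-1}\le Ct^\al$.
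\end{proof}

Finally, we record some consequences of (C). The function $f$ is strictly concave on $[0,\infty)$, so $f>0$ in $(0,1)$, $f<0$ in $(1,\infty)$ and $f'(1)<0$. By \eqref{fix}, $M\|u\|_\infty\le N(\|u\|_\infty)$, and so $|u|\le1$. Setting $c(a,b)=\int_0^1f'(b+t(a-b))\,dt$, we have $f(a)-f(b)=c(a,b)(a-b)$ and
\begin{equation}\label{concave}
c(a,b)<f(a)/a\qquad\mbox{if }ab>0 .
\end{equation}
The multiplier $G$ gains $2\al_1$ derivatives in the H\"older-Zygmund scale, uniformly for $\al\in[\al_1,1]$. Therefore solutions are bounded in every $C^l(\R^n)$, and if $v$ is a solution or a difference of two solutions, then
\begin{equation}\label{reg}
\|v\|_{C^l(\R^n)}\le C(l,\al_1,F)\,\|v\|_\infty .
\end{equation}
These bounds allow us to pass to the limit along sequences of translates. We may also let $\al$ vary in $[\al_1,1]$, since $(-\Delta)^\al\zeta\in L^1$ depends continuously on $\al$ for $\zeta\in C_c^\infty$.

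\section{The one-dimensional solution}

In this section we assume (C). By \cite[Theorem 2.4]{CS2}, or by quadrature if $\al=1$, equation \eqref{AC} has an odd solution $u_0$ in $\R$ with $u_0'>0$ and $u_0(\pm\infty)=\pm1$. The next lemma describes the limits of helicoidal solutions as $\la\to\infty$. It relies on the sliding method, as in \cite{BHM}. Part (c) is a form of the nondegeneracy of $u_0$, for which see also \cite{CLW}.

\begin{lemma}\label{flat}
Let $u$ be a bounded solution of \eqref{AC}, $u\not\equiv0$.
\begin{itemize}
\item[(a)] If $u\ge0$, then $u\equiv1$.
\item[(b)] If $x_1u\ge0$, then $u=u_0(x_1)$.
\item[(c)] A bounded solution of $Aw=f'(u_0(x_1))w$ which vanishes on $\{x_1=0\}$ is identically zero.
\end{itemize}
\end{lemma}

\begin{proof}
Let $v$ be bounded and $Av=cv$, where $c$ is bounded and $M+c>0$. From $v=G((M+c)v)$ we get two maximum principles:
\begin{itemize}
\item[(M1)] if $c$ is bounded above by a negative constant on $\{v<0\}$, then $v\ge0$;
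\item[(M2)] if $v\ge0$ and $v$ has a zero, then $v\equiv0$.
\end{itemize}
Let $\xi$ be the first Dirichlet eigenfunction of $-\Delta$ in a ball with eigenvalue $\mu=1/2$, extended by zero, with $\max\xi=1$. Fix $q>1$ and $t_0\in(0,1)$ such that $N(t)\ge q(M+\mu^\al)t$ on $[0,t_0]$.

(a) By (M2), $u>0$. If $u\ge t\xi$ with $0<t\le t_0$, then $u\ge qt\xi$ by \eqref{fix} and \eqref{subsol}. Hence $u\ge t_0\xi$. The center of the ball is arbitrary, so $\inf u>0$. Now \eqref{fix} gives $f(\inf u)\le0$, that is, $u\equiv1$.

(b) By (a) and compactness, the distance from $|u|$ to $\{0,1\}$ tends to $0$ uniformly as $|x_1|\to\infty$. So $u$ has uniform limits $\ell_+\in\{0,1\}$ and $\ell_-\in\{0,-1\}$ as $x_1\to\pm\infty$.

Suppose that both are zero. Let $u^*$ be the reflection of $u$ across $\{x_1=0\}$, and $v=u-u^*$. In $\Pi=\{x_1>0\}$ we have
$$v=|u|+|u^*|=G^\Pi\big(N(|u|)+N(|u^*|)\big)>0 .$$
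Place the ball far inside $\Pi$, where $|u|,|u^*|\le t_0$. Then $v\ge t\xi$ in $\Pi$ implies $v\ge qt\xi$ in $\Pi$, for every $t>0$. This is absurd.

Replacing $u$ by $-u(-x)$ if necessary, we may thus assume $\ell_-=-1$. Fix $\eps>0$ with $f'<0$ on $[1-\eps,1]$. Then fix $K$ such that $u_0(K)\ge1-\eps$, and $u\le-1+\eps$ for $x_1\le-K$. For $t\ge0$ let $v_t=u_0(x_1+t)-u$. By (M1), $v_t\ge0$ if $t\ge2K$. Again by (M1), $v_t\ge0$ everywhere as soon as this holds in the slab $\{|x_1|\le K\}$.

Let $t\ge0$ be minimal with $v_t\ge0$. The infimum of $v_t$ in the slab is zero: by minimality if $t>0$, and because $u=0$ on $\{x_1=0\}$ if $t=0$. By (M2), a sequence of translates of $u$ parallel to the slab converges to $u_0(x_1+t)$. This forces $t=0$ and $\ell_+=1$. Hence $u\le u_0(x_1)$. The same argument now applies to $-u(-x)$ and gives the opposite inequality.

(c) Let $t\ge0$ be minimal with $tu_0'(x_1)\ge w$ in the slab. By (M1) this inequality holds everywhere. If $t>0$, then by (M2) a sequence of translates of $w$ parallel to the slab converges to $tu_0'(x_1)$, which does not vanish on $\{x_1=0\}$. So $w\le0$, and likewise $-w\le0$.
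\end{proof}

\section{The existence result for $\la>\la_*$}

\begin{proof}[Proof of Theorem \ref{exist}]
Consider the symmetric functions $v$ with $0\le v\le1$ in $E_+$, ordered by their values in $E_+$. By Lemma \ref{dirichlet} and $N(1)=M$, the map $v\mapsto GN(v)$ preserves this class and its order. Hence the sequence $v_0=S$, $v_{i+1}=GN(v_i)$ decreases in $E_+$. Its limit $U_\la$ is a symmetric solution of \eqref{fix}, and it lies above every $v$ in the class such that $v\le GN(v)$ in $E_+$.

Let $b(r)\ge0$ be the first Dirichlet eigenfunction of the ball of radius $R$ in $\R^{2m+2d}$, extended by zero, and let $\mu_R$ be its eigenvalue. The function $\xi=\psi\,b(r)$ is bounded and symmetric. Since $\psi(\cdot,s)$ is a homogeneous harmonic polynomial of degree $d$,
$$-\Delta\xi=\mu\xi\quad\mbox{in }\{r<R\},\qquad\mu=\ka^2+\mu_R .$$
As $\ka<1$, we have $\mu<1$ for $R$ large. Since $N'(0)=M+1$, it follows that $N(\eps\xi)\ge(M+\mu^\al)\eps\xi$ in $E_+$ for small $\eps>0$. By Lemma \ref{dirichlet} and \eqref{subsol}, $GN(\eps\xi)\ge\eps\xi$ in $E_+$. Therefore $U_\la>0$ in $E_+\cap\{r<R\}$ for every large $R$, and by symmetry $U_\la<0$ in $E_-$.
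\end{proof}

\section{The nonexistence result}

The key step is an estimate for the \emph{local} Dirichlet energy of an arbitrary bounded solution.

\begin{proposition}\label{energy}
Assume {\rm (B)} and let $k\ge1$. Set
$$g(t)=k^{2\al}t-f(t),\qquad\Gamma(t)=\int_0^t\sigma g'(\sigma)\,d\sigma\ge0 .$$
Let $\eta^2=\omega_R$ be as in Lemma \ref{weight}, with $R$ larger than a constant independent of $L$. Then every bounded solution satisfies
$$\int\big(|\nabla(\eta u)|^2-k^2\eta^2u^2\big)+\frac12\int\Gamma(u)\eta^2\le\int u^2|\nabla\eta|^2 .$$
\end{proposition}

\begin{proof}
We have $(A-k^{2\al})u=-g(u)$. Taking $\zeta=\eta^2u$ in \eqref{factor}, we get
$$\int\big(|\nabla(\eta u)|^2-k^2\eta^2u^2\big)+\int g(u)\,\Phi(\eta^2u)=\int u^2|\nabla\eta|^2 .$$
By (B), $g'\ge0$. Hence, for all $a,b\in\R$,
$$a\big(g(a)-g(b)\big)-\big(\Gamma(a)-\Gamma(b)\big)=\int_b^a(a-\sigma)g'(\sigma)\,d\sigma\ge0 .$$
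This is the convexity argument behind the inequality of \cite{CC}. It gives $ug(u)\ge\Gamma(u)$ and $u\,(I-T_\tau)g(u)\ge(I-T_\tau)\Gamma(u)$. Since $T_\tau$ is symmetric,
$$\int g(u)\,(I-T_\tau)(\eta^2u)\ge\int\Gamma(u)\,(I-T_\tau)\eta^2 .$$
Integrating against $\nu$, we obtain $\int g(u)\Phi(\eta^2u)\ge\int\Gamma(u)\Phi(\eta^2)$. Finally, $\Phi(\eta^2)\ge\eta^2/2$ for $R$ large, by Lemma \ref{weight}.
\end{proof}

In the critical case $\la=\la_*$ we need the extra term provided by the twisting of the helicoid. Recall Picone's inequality: if $a>0$ and $-\Delta a=ca$ in an open set $D$, then $\int|\nabla v|^2\ge\int cv^2$ for $v\in C_c^\infty(D)$.

\begin{lemma}\label{hardy}
If $v\in C^1\cap H^1(\R^n)$ vanishes on $H_\la$, then
$$\int|\nabla v|^2\ge\int\Big(\ka^2+\frac{m^2}{r^2}\Big)v^2 .$$
\end{lemma}

\begin{proof}
On each vertical line $v$ vanishes along a progression of step $\la$, so $\int v_s^2\ge\ka^2\int v^2$. Now fix $s$ and let $h=m-1+d\ge m$. The function $a=|\psi(\cdot,s)|\,r^{-h}$ is a positive solution of $-\Delta_za=h^2r^{-2}a$ in $D=\{\psi(\cdot,s)\ne0\}$. For almost every $s$ we have $v(\cdot,s)\in H^1_0(D)$, and Picone's inequality gives $\int|\nabla_zv|^2dz\ge h^2\int r^{-2}v^2dz$.
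\end{proof}

\begin{proof}[Proof of Theorem \ref{nonexist}]
(i) Here $\ka\ge1$. We use Proposition \ref{energy} with $k=\ka$, $a=n-\frac32$, $b=\frac32+\al$ and $R$ fixed. Then $\eta=\eta_0\eta_1$, where
$$\eta_0=\jb{x/R}^{-(m-\frac14)},\qquad\eta_1=\jb{x/(RL)}^{-b/2} .$$
Since $|\nabla\eta_0|\le(m-\frac14)\eta_0/r$, there are $c,C>0$, independent of $L$, such that
$$|\nabla\eta|^2\le(m^2-c)\,\frac{\eta^2}{r^2}+C\eta_0^2|\nabla\eta_1|^2 .$$
Applying Lemma \ref{hardy} to $\eta u$, we find
$$c\int\frac{\eta^2u^2}{r^2}\le C\|u\|_\infty^2\int|x|^{-a}|\nabla\eta_1|^2=C'L^{n-2-a}=C'L^{-1/2} .$$
Letting $L\to\infty$ gives $u\equiv0$.

(ii) Here $\ka>1$. Suppose that $u$ is a solution with the sign of $\psi$. By (A), $|N(u)|\le(M+1)|u|$. Let $\vartheta=\sin(\ka s-\arg P)$, with $\vartheta=0$ on $H_\la$. This function is symmetric, and $-\Delta\vartheta\ge\ka^2\vartheta>0$ in $E_+$ because $\arg P$ is harmonic. So $T^{E_+}_\tau\vartheta\le e^{-\ka^2\tau}\vartheta$, and by Lemma \ref{dirichlet}
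$$(M+1)|G\vartheta|\le q|\vartheta|,\qquad q=\frac{M+1}{M+\ka^{2\al}}<1 .$$
The function $GS$ is bounded, uniformly continuous and zero on $H_\la$. Moreover $\operatorname{dist}(\cdot,H_\la)\le C|\vartheta|$. Thus $(M+1)|GS|\le1/2$ wherever $|\vartheta|$ is smaller than some positive constant. It follows that, for small $t>0$, the function $\zeta=\vartheta+tS$ satisfies
$$(M+1)|G\zeta|\le|\zeta|-t/2\qquad\mbox{in }\R^n\setminus H_\la .$$
By \eqref{fix} and Lemma \ref{weight}, with $L=1$ and $R$ large,
$$\int|u||\zeta|\,\omega_R=\int N(u)\,G(\zeta\omega_R)\le\int|u|\Big(|\zeta|-\frac t4\Big)\omega_R ,$$
which is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{unique}}

From now on $n=3$ and (C) holds. We write $z=re^{i\theta}$. On $E_+$ we let $\vp\in(0,\pi)$ be the angle $\ka s-\theta$ modulo $2\pi$.

\subsection{Symmetric solutions}
We combine the test function of Brezis and Oswald \cite{BO} with a logarithmic cut-off. Let $u$ be a symmetric solution with the sign of $\psi$, and let $U=U_\la$. By Section 4, $0<u\le U\le1$ in $E_+$. Put $w=U-u$ and $e=w/U$, and let $Q=E_+\cap\{0<s<2\la\}$. Let $\chi=\chi(z)$ be Lipschitz with compact support in $\C$.

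The kernel $p^+_\tau$ of $T_\tau^{E_+}$ is symmetric in $(x,y)$, and all the objects involved are invariant under the vertical translation by $2\la$. We may therefore exchange $x$ and $y$ in integrals over $Q\times E_+$. By Lemma \ref{dirichlet},
\begin{align*}
I_\tau&:=\int_Q\chi^2e\,\big(U(I-T_\tau)w-w(I-T_\tau)U\big)\\
&=\frac12\int_Q\int_{E_+}p^+_\tau(x,y)U(x)U(y)\big(e(x)-e(y)\big)\big((\chi^2e)(x)-(\chi^2e)(y)\big)\\
&\ge-\frac12\int_Q\int_{E_+}p^+_\tau(x,y)\big(\chi(x)-\chi(y)\big)^2 .
\end{align*}
We used $0\le w\le1$ and $(a-b)(\chi_1^2a-\chi_2^2b)=(\chi_1a-\chi_2b)^2-ab(\chi_1-\chi_2)^2$.

Condition a Brownian motion on its horizontal component. If it stays in $E_+$, then at each integer time its vertical component lies in a prescribed translate of $\{\sin\ka s>0\}$. Given the past, each such event has probability at most a constant less than $1$. Hence
$$\int_\R p_\tau^+\big((z,s),(z',s')\big)\,ds'\le Ce^{-c\tau}\,\frac{e^{-|z-z'|^2/4\tau}}{4\pi\tau},$$
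and so $I_\tau\ge-C\tau e^{-c\tau}\int_\C|\nabla\chi|^2$. Integrating in $\tau$ as in \eqref{sub}, we get
$$\int_Q\chi^2e\,\big(Uf(u)-uf(U)\big)\le C\int_\C|\nabla\chi|^2 .$$
In the plane we can let $\chi\to1$ while the right-hand side tends to $0$. Since $f(t)/t$ is strictly decreasing for $t>0$, we conclude that $u=U$. This proves (i).

\subsection{Setting of the compactness argument}
Suppose that (ii) is false. Then there are $\al_j\in[\al_1,1)$, $\ka_j\in(0,1)$, and solutions $u_j\ne\tilde u_j$, both with the sign of the corresponding function $\psi_j$. We may assume that $(\al_j,\ka_j)\to(\al,\ka)$ and that one of the following holds:
$$\mbox{(I)}\ \ \ka=0;\qquad\mbox{(II)}\ \ \al=1\mbox{ and }0<\ka<1;\qquad\mbox{(III)}\ \ \ka=1 .$$
Let $H_j=\{\psi_j=0\}$, $A_j=(-\Delta)^{\al_j}$, and
$$w_j=\frac{u_j-\tilde u_j}{\|u_j-\tilde u_j\|_\infty},\qquad\mbox{so that}\quad A_jw_j=c(u_j,\tilde u_j)w_j,\quad w_j=0\mbox{ on }H_j .$$

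By a \emph{limit} we mean a local limit, along a subsequence, after translating by arbitrary points $x_j$. Limits exist by \eqref{reg}. If $\ka>0$, a limit $Z$ of $H_j$ is a translate of $H_{\pi/\ka}$, or a family of horizontal planes at distance $\pi/\ka$. If $\ka=0$, then $Z$ is a plane or is empty, because a fixed helicoid has bounded curvature and a uniform tubular neighborhood. The corresponding limit of $u_j$ vanishes on $Z$. It does not change sign in any component of $\R^3\setminus Z$, and its signs on the two sides of $Z$ are opposite in the weak sense.

We shall use a classical Liouville argument; see \cite{BCN}.

\begin{lemma}\label{liouville}
Let $D$ be a slab in $\R^3$, one of the sets $E_\pm$, the plane, or the punctured plane. Let $a>0$ and $w$ solve $-\Delta a=c_1a$ and $-\Delta w=c_2w$ in $D$, where $c_2<c_1$ are continuous and $w$ is bounded. In the first two cases assume also that $c_1,c_2,\nabla w$ are bounded and that $w=0$ on $\partial D$. Then $w\equiv0$.
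\end{lemma}

\begin{proof}
There are functions $\chi_i$ on $D$, with bounded support and bounded gradient, such that $\chi_i\to1$ pointwise and $\int_D|\nabla\chi_i|^2\to0$. For the slab and the planar domains these are the usual logarithmic cut-offs, which we take to vanish near the puncture.

On $E_+$, let $\beta=\ka s-\min\{r,1\}\vp$. For $r\ge1$ this is a branch of $\theta$. So $\varrho=\log(2+r)+|\beta|$ satisfies $|\nabla\varrho|\le C/(1+r)$, and $\int_{\{\varrho\le L\}}|\nabla\varrho|^2\le CL^2$ for $L\ge1$. The functions $\chi_i=\min\{1,(2-\log\varrho/\log i)_+\}$ then have energy at most $C/\log i$. The set $E_-$ is congruent to $E_+$.

By Picone's inequality and an integration by parts,
$$\int_Dc_1\chi_i^2w^2\le\int_D|\nabla(\chi_iw)|^2=\int_Dc_2\chi_i^2w^2+\int_Dw^2|\nabla\chi_i|^2 .$$
We conclude by letting $i\to\infty$.
\end{proof}

\subsection{Cases (I) and (II)}
Since $\ka<1$, for every limit $Z$ the set $\R^3\setminus Z$ contains the closure of a bounded domain $D_Z$ with first Dirichlet eigenvalue $\mu_Z<1$. One can take a large ball in case (I), and a wide cylinder of height between $\pi$ and $\pi/\ka$, far from the axis, in case (II). Hence
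\begin{equation}\label{osc}
\mbox{every solution of $-\Delta v=cv$ with $c>\mu_Z$ in $\overline{D_Z}$ has a zero in $\overline{D_Z}$.}
\end{equation}

\emph{Step 1. There is $c_0>0$ such that every nontrivial limit $u$ of $u_j$ satisfies $\sup_{B_1}|u|\ge c_0$.}
In case (I) this follows from Lemma \ref{flat}. In case (II), $u$ solves the local equation. By the strong maximum principle and unique continuation, it has no zeros outside $Z$. Suppose that a sequence of nontrivial limits $u^i$ tends to zero in $B_1$. By compactness and unique continuation it tends to zero locally uniformly, so $f(u^i)/u^i\to1$ locally uniformly. A subsequence of the corresponding sets $Z^i$ converges to a set $Z$ of one of the same two types. This contradicts \eqref{osc}.

\emph{Step 2. All limits of $u_j$ and of $\tilde u_j$ are nontrivial.}
Suppose that $\|u_j\|_\infty\to0$ along a subsequence. Then $u_j/\|u_j\|_\infty$ has a limit $v\not\equiv0$ with $Av=v$. By \eqref{factor} with $k=1$, we have $-\Delta v=v$. As above, $v$ has no zeros outside $Z$, contradicting \eqref{osc}. So every subsequence of $u_j$ has a nontrivial limit.

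By Step 1, for large $j$ the continuous function $x\mapsto\sup_{B_1(x)}|u_j|$ exceeds $c_0/2$ somewhere and never equals $c_0/2$. Hence it exceeds $c_0/2$ everywhere. The same holds for $\tilde u_j$.

\emph{Step 3.}
Choose $x_j$ with $|w_j(x_j)|\ge1/2$, and let $u,\tilde u,w,Z$ be the corresponding limits. Then $w\not\equiv0$, $w=0$ on $Z$, and $Aw=c(u,\tilde u)w$.

In case (I) we use Lemma \ref{flat}. If $Z$ is empty, then $u=\tilde u=\pm1$, and $w\equiv0$ by (M1). If $Z$ is a plane, then $u=\tilde u=u_0(x_1)$ in suitable coordinates, and $w\equiv0$ by part (c) of that lemma. In case (II) we apply Lemma \ref{liouville} in each component of $\R^3\setminus Z$, with $a=|u|$. This is possible by \eqref{concave}, and again $w\equiv0$. Both cases are therefore impossible.

\subsection{Case (III)}
In this case the solutions are small, and we have to follow their amplitude on a long scale. Let $\Sigma=\{(\rho,\theta):\rho>0,\ \theta\in\R\}$, with the flat metric $d\rho^2+\rho^2d\theta^2$. Given positive numbers $\delta_j\to0$ and functions $v_j$ on $\R^3$, define on $\Sigma$
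$$[v_j](\rho,\theta)=\frac2\pi\int_0^\pi v_j\Big(\frac{\rho e^{i\theta}}{\delta_j},\frac{\theta+\vp}{\ka_j}\Big)\sin\vp\,d\vp .$$
By \emph{base points} we mean points $y_j=(\rho_j,\theta_j)\in\Sigma$ with $\inf\rho_j>0$. We associate to them $x_j=(\rho_je^{i\theta_j}/\delta_j,\theta_j/\ka_j)\in H_j$.

\begin{lemma}\label{amplitude}
Let $v_j$ be bounded in every $C^l(\R^3)$ and vanish on $H_j$. Suppose that $(-\Delta-\ka_j^2)v_j=\delta_j^2h_j$, with $h_j$ uniformly bounded. Then:
\begin{itemize}
\item[(a)] $|v_j|\le C(\delta_jr+\delta_j^2)$.
\item[(b)] For any base points, $v_j(x_j+(z,s))-[v_j](y_j)\sin\ka_js\to0$ in $C^\infty_{loc}(\R^3)$.
\item[(c)] Around any base points, along a subsequence, $[v_j]\to a$ locally uniformly and $[h_j]\to h$ weakly$^*$, where
$$-\Delta a+Wa=h\quad\mbox{in }D .$$
Here $D=\R^2\setminus\{0\}$ and $W=\rho^{-2}$ if $\rho_j$ is bounded, while $D=\R^2$ and $W=0$ if $\rho_j\to\infty$.
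\end{itemize}
In particular, if $\inf_j\|v_j\|_\infty>0$, then every subsequence has such a limit $a\not\equiv0$.
\end{lemma}

\begin{proof}
We omit the index $j$ in the computations.

(a) It suffices to work in $\Omega=E_+\cap\{r<1/\delta\}$, with $j$ large. Choose $C_0$ independent of $j$ such that $|h|\le C_0$ and $|v|\le C_0\sin\vp$. With $\rho=\delta r$, let
$$B=2(2\rho-\rho^2)\sin\vp+\delta^2\vp(\pi-\vp).$$
We have $\Delta\vp=0$, $|\nabla\vp|^2=\ka^2+r^{-2}$ and $\sin\vp\le\vp(\pi-\vp)\le4\sin\vp$. Therefore
$$(-\Delta-\ka^2)B\ge\delta^2\big(6\sin\vp+2\ka^2-\ka^2\vp(\pi-\vp)\big)\ge\delta^2,$$
and $t=\sup_\Omega|v|/B$ is finite. Suppose that $t>C_0$. For $t'\in(C_0,t)$ close to $t$,
$$-\Delta(t'B\pm v)\ge(t'-C_0)\delta^2-(t-t')\ka^2B\ge0\quad\mbox{in }\Omega .$$
The functions $t'B\pm v$ are bounded and have nonnegative lower limits on $\partial\Omega$, and $\Omega$ lies in a cylinder. So they are nonnegative, which contradicts the definition of $t$. Hence $|v|\le C_0B$.

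(b) Any limit $v$ of $v_j(x_j+\cdot)$ is bounded, solves $-\Delta v=v$, and vanishes for $s\in\pi\mathbb Z$. Its sine coefficients on $0<s<\pi$ satisfy $\Delta_zv_l=(l^2-1)v_l$ in $\R^2$. So they vanish for $l\ge2$, and the first one is constant. By analyticity, $v$ equals this constant times $\sin s$ in all of $\R^3$. The constant is the limit of $[v_j](y_j)$.

(c) In the coordinates $(r,\theta,\vp)$,
$$\Delta=\partial_r^2+r^{-1}\partial_r+r^{-2}(\partial_\theta-\partial_\vp)^2+\ka^2\partial_\vp^2 .$$
Define $b_j$ like $[v_j]$, with $\cos\vp$ in place of $\sin\vp$. Multiply the equation by $\sin\vp$ and integrate by parts in $\vp$, using that $v_j=0$ for $\vp=0,\pi$. This gives
$$-\Delta_\Sigma[v_j]+\rho^{-2}[v_j]=[h_j]+2\operatorname{div}_\Sigma(\rho^{-1}b_j\,e_\theta),$$
where $e_\theta$ is the unit angular vector. By (b), $b_j\to0$ uniformly on each set $\{\rho\ge\rho_0\}$, $\rho_0>0$. Interior $W^{1,p}$ estimates show that the functions $[v_j]$ are equicontinuous there, and we can pass to the limit. Again by (b), $[v_j](\rho,\theta+2\pi)-[v_j](\rho,\theta)\to0$ uniformly on these sets. So, when $\rho_j$ is bounded, the limit is a function on the punctured plane.

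For the last assertion, take points where $|v_j|\ge\frac12\|v_j\|_\infty$. By (a), they lie within distance $\pi/\ka_j$ of points $x_j$ associated to base points. Then apply (b).
\end{proof}

Let $\Phi_j$ be the operator of Lemma \ref{Phi} for $\al_j$ and $k=\ka_j$. Put $\eps_j^2=1-\ka_j^{2\al_j}$, so that $\eps_j\to0$. Write $g(t)=t-f(t)=b_0t^3+O(t^5)$, where $b_0>0$ by (C). By \eqref{factor},
\begin{equation}\label{second}
\begin{split}
(-\Delta-\ka_j^2)u_j&=\Phi_j\big(\eps_j^2u_j-g(u_j)\big),\\
(-\Delta-\ka_j^2)w_j&=\Phi_j\big(\eps_j^2w_j-(1-c(u_j,\tilde u_j))w_j\big).
\end{split}
\end{equation}
To identify the limits of the right-hand sides we use the following rule. Suppose that $q_j$ is bounded in $C^2(\R^3)$ and that, for some base points and some constants $\gamma_1,\gamma_3$,
$$q_j(x_j+(z,s))-\gamma_1\sin\ka_js-\gamma_3\sin^3\ka_js\to0\quad\mbox{in }C^2_{loc} .$$
Then $\Phi_jq_j$ is uniformly bounded, and
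\begin{equation}\label{rule}
[\Phi_jq_j](y_j)\to\al^{-1}\big(\gamma_1+\tfrac34\gamma_3\big).
\end{equation}
Indeed, by the uniform bounds \eqref{nu}, $\Phi_j$ maps a sequence which is bounded in $C^2(\R^3)$ and tends to $0$ in $C^2_{loc}$ to one which tends to $0$ locally uniformly. Moreover $4\sin^3t=3\sin t-\sin3t$, the functions $\sin(l\ka_js)$ are eigenfunctions of $\Phi_j$, and the eigenvalue for $l=1$ is $\ka_j^{2-2\al_j}/\al_j\to1/\al$.

We set $b=3b_0/4$ and $K_j=\|u_j\|_\infty$.

\emph{Step 1. $K_j\to0$.}
Any limit $u$ of $u_j$ vanishes along a progression of step $\pi$ on each vertical line. Apply Proposition \ref{energy} to $u$ with $k=L=1$. The first integral there is nonnegative, and $\Gamma(t)\ge ct^4$ on $[-1,1]$ by (C). So $\int u^4\eta^2\le CR^{-2}\int u^2\eta^2$. By the Cauchy-Schwarz inequality, $\int u^4\eta^2\le CR^{-4}\int\eta^2\le C/R$. Letting $R\to\infty$ gives $u\equiv0$.

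\emph{Step 2. $K_j/\eps_j$ is bounded away from $0$ and $\infty$.}
Apply Lemma \ref{amplitude} to $v_j=u_j/K_j$, with $\delta_j=\max\{K_j,\eps_j\}$. Its hypotheses hold by \eqref{reg} and \eqref{second}. Along any subsequence we find a bounded limit $a\ge0$, $a\not\equiv0$. By \eqref{rule},
$$-\Delta a+Wa=\al^{-1}(e_1a-e_2ba^3),\qquad e_1=\lim\eps_j^2/\delta_j^2,\quad e_2=\lim K_j^2/\delta_j^2 .$$
If $e_1=0$, then $e_2=1$, and $a$ is a bounded subharmonic function in the plane or the punctured plane. It is thus constant, and so it is zero by the equation. If $e_2=0$, then $e_1=1$, and $a$ is a positive function with $-\Delta a\ge a/2$ in arbitrarily large discs. Both cases are impossible.

\emph{Step 3. The limit amplitudes are positive.}
From now on $\delta_j=\eps_j$ and $v_j=u_j/\eps_j$. Every limit $a$ of $[v_j]$ is a nonnegative solution of
\begin{equation}\label{GL}
-\Delta a+Wa=\al^{-1}(1-ba^2)\,a\quad\mbox{in }D .
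\end{equation}
Suppose that $a\not\equiv0$, so that $a>0$. Let $c_0=(4b)^{-1/2}$. Then $-\Delta a\ge a/2$ wherever $W\le1/4$ and $a\le c_0$. Let $R$ be the radius of a disc with first Dirichlet eigenvalue $1/4$. We have $a\ge c_0$ at the center of any such disc contained in $\{W\le1/4\}$. Otherwise a multiple of the first eigenfunction would touch $a$ from below at an interior point with $a<c_0$, and there $-\Delta a\le a/4$.

Consequently, for large $j$, the function $[v_j]$ does not take the value $c_0/2$ on the connected set $\{\rho\ge R+2\}\subset\Sigma$. By Step 2 and the last assertion of Lemma \ref{amplitude}, it exceeds $c_0/2$ somewhere on this set, and hence everywhere on it. Thus every limit $a$ is positive. The same is true for the limits $\tilde a$ of $[\tilde u_j/\eps_j]$.

\emph{Step 4.}
By Step 2, $1-c(u_j,\tilde u_j)=b_0(u_j^2+u_j\tilde u_j+\tilde u_j^2)+O(\eps_j^4)$ in $C^2(\R^3)$, and Lemma \ref{amplitude} applies to $w_j$. Choose base points for which $[w_j]$ has a limit $e\not\equiv0$, and let $a,\tilde a>0$ be the limit amplitudes for the same base points. By \eqref{second} and \eqref{rule},
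$$-\Delta e+We=\al^{-1}\big(1-b(a^2+a\tilde a+\tilde a^2)\big)\,e\quad\mbox{in }D .$$
Comparing with \eqref{GL}, Lemma \ref{liouville} gives $e\equiv0$. This contradiction excludes case (III) and completes the proof of Theorem \ref{unique}. \qed

\end{document}
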